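\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\title{On the rank and the exponent of the second ramification group of a big action.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a curve of genus $g\geq 2$ in characteristic $p>0$ and $G$ a $p$-group of automorphisms of $C$ with $\frac{|G|}{g}>\frac{2p}{p-1}$. Matignon and Rocher proved that the second ramification group $G_2$ is never cyclic of order $p^n$ with $n\geq 2$. We show that if the abelianization of $G_2$ has exponent $p^n$, $n\geq2$, then $G_2$ needs at least $2(p-1)p^{n-2}$ generators. This is optimal up to a factor $2$ for $p\geq5$, and up to a factor $4$ for every $p$. For $n=2$ we find the exact bound: $\Z/p^2\Z\times(\Z/p\Z)^t$ occurs as $G_2$ if and only if $t\geq 3p-5$ for odd $p$, and $t\geq3$ for $p=2$. We also determine how fast $t$ must grow with $\frac{|G|}{g}$.
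\end{abstract}

\section{Introduction.}

\textit{Setting.} We work over an algebraically closed field $k$ of characteristic $p>0$. A \emph{big action} is a pair $(C,G)$ consisting of a connected smooth projective curve $C$ of genus $g\geq2$ and a $p$-subgroup $G$ of $Aut_k(C)$ such that
\begin{equation}\label{big}
\frac{|G|}{g}>\frac{2p}{p-1}.
\end{equation}
These pairs were introduced by Lehr and Matignon \cite{LM}. The cover $C\to C/G$ has a single ramification point, and the second lower ramification group $G_2$ at this point is the commutator subgroup of $G$. Matignon and Rocher proved that a cyclic $G_2$ has order $p$ (\cite{MR}, Thm. 5.1). They also used ray class fields to produce abelian groups $G_2$ of arbitrarily large exponent, and asked for a lower bound on $t$ when $G_2\simeq\Z/p^2\Z\times(\Z/p\Z)^t$. The smallest big actions in their families (\cite{MR}, Prop. 6.7 and 6.9) have $t=4p-4$ for odd $p$ and $t=6$ for $p=2$. Later, Rocher studied the case where $G_2$ is elementary abelian \cite{Ro1} and classified the big actions with $\frac{|G|}{g^2}\geq\frac{4}{(p^2-1)^2}$ \cite{Ro2}, while Chr\'etien and Matignon found examples with $G_2$ non abelian \cite{CM}. As far as we know, $t\geq1$ has remained the only general lower bound stated in the literature.

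\medskip
\textit{Motivation and outline of the paper.} Write $d(\Gamma)$ for the minimal number of generators of a group $\Gamma$. For $n\geq2$, let $r_p(n)$ be the least value of $d(G_2)$ over all big actions for which $G_2^{ab}$ has exponent $p^n$. The theorem of Matignon and Rocher says that $r_p(n)\geq2$. We prove that
$$2(p-1)\,p^{n-2}\;\leq\; r_p(n)\;\leq\;
\begin{cases}
4(p-1)\,p^{n-2}&\text{if } p\geq5,\\
3^n&\text{if } p=3,\\
2^{n+1}&\text{if } p=2,
\end{cases}$$
and that
$$r_p(2)=3p-4\quad\text{for } p>2,\qquad r_2(2)=4 .$$
The lower bounds do not assume $G_2$ abelian, and the upper bounds come from examples in which it is abelian. We do not determine the exact value of $r_p(n)$ for $n\geq3$.

In section 2, we describe the $p$-primary characters of the fundamental group of the affine line in a form suited to translations. In section 3, we express condition \eqref{big} in terms of these characters. The general lower bound is proved in section 4 (Theorem 4.1). The idea is that the relations satisfied by a character under the finite group of translations $G/G_2$ are also satisfied by \emph{all} its translates. These relations define an algebraic set of dimension at most $d(G_2)$, and the translates force this dimension to be large. In section 5, we obtain the exact lower bound for $n=2$ (Theorem 5.1). Section 6 contains the examples, and the list of the groups $\Z/p^2\Z\times(\Z/p\Z)^t$ which occur (Theorem 6.2). In the final section, we show that $t\geq(2p-3)\log_p\frac{|G|}{g}-O(p)$ for these groups, and that the coefficient $2p-3$ is optimal (Theorem 7.1).

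\medskip
\textit{Notation and preliminary remarks.} Let $W$ be the ring of Witt vectors of $k$, $\sigma$ its Frobenius automorphism and $[a]$ the Teichm\"uller lift of $a\in k$. For an integer $N=\sum N_ap^a\geq0$ written in base $p$, put $S(N):=\sum N_a$, and $h(N):=\lfloor\log_pN\rfloor$ if $N>0$. We write $u\preceq N$ when $u_a\leq N_a$ for all $a$. By Legendre's formula, if $M=\sum u_l$, then
\begin{equation}\label{leg}
(p-1)\,v_p\Big(\frac{M!}{\prod u_l!}\Big)=\sum S(u_l)-S(M).
\end{equation}
Put $X_a:=X^{p^a}$. Each element of $k[X]$ is uniquely a polynomial in the $X_a$ with all exponents less than $p$. The operators $\partial/\partial X_a$ and $\partial_y:=\sum_a y^{p^a}\partial/\partial X_a$, for $y\in k$, refer to this expression. The symbol $\deg$ means the degree in $X$, with $\deg0=-\infty$. Results of \cite{MR} are quoted with the numbering of the arXiv version.

\section{Characters of the affine line.}

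Let $\cH$ be the group of continuous characters $\pi_1(\mathbb A^1_k)\to\Q_p/\Z_p$. By Artin-Schreier-Witt theory, it is the cokernel of $F-1$ on $\varinjlim W_n(k[X])$, where $F$ is the Frobenius. The following presentation rests on the classical ghost map for Witt covectors (cf. \cite{Fo}, Chap. II).

\begin{proposition}
The group $\cH$ is the quotient of the additive group $W[X]$ by the relations
\begin{equation}\label{rule}
p\,a\,X^N=\begin{cases}\sigma^{-1}(a)\,X^{\frac{N+1}{p}-1}&\text{if } p\mid N+1,\\ 0&\text{otherwise,}\end{cases}
\qquad(a\in W,\ N\geq0).
\end{equation}
\begin{enumerate}
\item If $Z\in k[X]$ has lift $\tilde Z\in W[X]$, the pull-back $Z^*$ is induced by $f\mapsto f(\tilde Z)\,\tilde Z'$. In particular, translation by $y\in k$ is induced by $f\mapsto f(X+[y])$.
\item Each $\chi\in\cH$ has a unique representative $\sum[a_N]X^N$, called its reduced form. We denote its degree by $\deg\chi$.
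\item If $A\subset\cH$ is a finite subgroup, the genus $g_A$ of the corresponding abelian cover of $\mathbb P^1_k$ satisfies
\begin{equation}\label{genus}
2g_A=\sum_{\chi\in A-\{0\}}\deg\chi .
\end{equation}
\end{enumerate}
\end{proposition}

\pf Write an element of $\varinjlim W_n(k[X])$ as $(\dots,x_2,x_1,x_0)$, choose lifts $\tilde x_i\in W[X]$, almost all zero, and put $\Phi:=\sum p^{-i}\tilde x_i^{\,p^i}$. Up to a power of $p$, this is the last ghost component. Hence its class modulo $pW[X]$ is independent of the lifts and is additive. This class is nonzero unless all the $x_i$ vanish, as one sees from the largest $i$ with $x_i\neq0$. The image is $\Lambda/pW[X]$, where $\Lambda:=\{\Phi\in W[\frac1p][X]:\Phi'\in W[X]\}$, because this group is generated by the $p^{-i}[a]X^j$ with $p^i\mid j$. The map $F$ becomes $\Phi\mapsto\Phi^\sigma(X^p)$ and the pull-back becomes $\Phi\mapsto\Phi(\tilde Z)$. Since $F-1$ is onto on constants, $\Phi\mapsto\Phi'$ identifies $\cH$ with the quotient of $W[X]$ by the elements $p(N+1)aX^N$ and $p\,\sigma(a)X^{pN+p-1}-aX^N$. These relations are equivalent to \eqref{rule}, and the first point follows.

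A reduced form is obtained by writing each coefficient as $[c]+pc'$ and applying \eqref{rule}, from the top degree downwards. It is unique, since a nonzero sum of relations has leading coefficient divisible by $p$, whereas $[a]-[b]$ is a unit for $a\neq b$.

If $N+1=p^im$ with $p\nmid m$ and $a\neq0$, then $m[a]X^N$ corresponds to the Witt vector $(a^{1/p^i}X^m,0,\dots,0)$ of length $i+1$, whose conductor at $\infty$ is $1+p^im=N+2$ (\cite{Ga}, Thm. 1.1). These numbers being distinct, any $\chi\neq0$ has conductor $\deg\chi+2$. The Hurwitz and conductor-discriminant formulas now give \eqref{genus}. $\square$

\medskip
We next filter $\cH$ by sums of digits. For characters of order $p$, this is the filtration used by Rocher (\cite{Ro1}, section 3), up to a shift. Counting a factor $p$ as $p-1$ digits is the convention of Tao and Ziegler for non-classical polynomials \cite{TZ}.

\begin{defi}
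The weight of a monomial $aX^N\in W[X]$ is $S(N)-(p-1)v_p(a)$. Let $\cH_w$ be the subgroup of $\cH$ generated by the monomials of weight at most $w$. The weight of $\chi\neq0$ is the least $w$ such that $\chi\in\cH_w$.
\end{defi}

As $S(pN+p-1)=S(N)+p-1$, the reduction process does not increase weights. So $\cH_w$ consists of the reduced forms $\sum_{S(N)\leq w}[a_N]X^N$, and
\begin{equation}\label{pw}
p\,\cH_w\subset\cH_{w-(p-1)}.
\end{equation}
It follows that the map
$$\gr_w:\cH_w\to k[X],\qquad \sum[a_N]X^N\mapsto\sum_{S(N)=w}a_NX^N$$
is additive, with kernel $\cH_{w-1}$. Its values are forms of degree $w$ in the $X_a$. Note that $\cH_0=\{\chi:\deg\chi\leq0\}$. For $y\in k$, let $\Delta_y$ be the translation by $y$ minus the identity.

\begin{lemma}
\begin{enumerate}
\item If $Z$ is an additive polynomial, then $Z^*\cH_w\subset\cH_w$. For $y\in k$, we have $\Delta_y\cH_w\subset\cH_{w-1}$.
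\item Let $\chi$ have weight $w$, and put $\omega:=\gr_w\chi$, $N:=\deg\omega$. For $i\geq1$ and $S(j)=w-i$, let $P_j(y_1,\dots,y_i)$ be the coefficient of $X^j$ in $\gr_{w-i}(\Delta_{y_1}\cdots\Delta_{y_i}\chi)$. Then
$$P_j=\sum_{r\geq0}P_{j,r}^{\,1/p^r},$$
where $P_{j,0}$ is the coefficient of $X^j$ in $\partial_{y_1}\cdots\partial_{y_i}\omega$, and $P_{j,r}$ is a polynomial of total degree at most $N+1-p^r(j+1)$. In particular, $P_{j,r}=0$ if $p^rj>N$.
\item If moreover $j\preceq N$, then $P_j$ has total degree exactly $N-j$.
\end{enumerate}
\end{lemma}

\pf Lift $Z$ to $\tilde Z=\sum[z_a]X^{p^a}$. By \eqref{leg} and the subadditivity of $S$, the terms of the multinomial expansion of $\tilde Z^M$ have weight at most $S(M)$. Those of $\tilde Z'$ have weight $0$. This proves the first assertion.

The character $\Delta_{y_1}\cdots\Delta_{y_i}([a]X^M)$ is the sum of the terms
$$\frac{M!}{j'!\,u_1!\cdots u_i!}\;[a\,y_1^{u_1}\cdots y_i^{u_i}]\;X^{j'},\qquad j'+u_1+\dots+u_i=M,\quad u_l\geq1.$$
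By \eqref{leg}, such a term has weight $S(M)-\sum S(u_l)\leq S(M)-i$. So the only terms which contribute to $\gr_{w-i}$ have $S(M)=w$, hence $M\leq N$, and each $u_l$ a power of $p$. If the multinomial coefficient has valuation $r$, then \eqref{rule} kills the term unless $j'+1=p^r(j+1)$ for some $j$. In that case, it contributes an $\F_p^*$-multiple of $(a\prod y_l^{u_l})^{1/p^r}$ to $P_j$. The terms with $r=0$ add up to $\partial_{y_1}\cdots\partial_{y_i}\omega$, by Lucas' theorem. This proves the second point.

If $j\preceq N$, then $N-j$ is a sum of $i$ powers of $p$, which gives a term with $M=N$ and $r=0$. Distinct tuples $(u_l)$ give distinct monomials, and the terms with $r\geq1$ have degree at most $(N-j)/p$. The last point follows. $\square$

\section{Big actions and groups of characters.}

We first recall the known results that we need.

\begin{proposition}[\cite{LM}; \cite{MR}, Prop. 2.2 and Lemma 2.4]
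\begin{enumerate}
\item Let $(C,G)$ be a big action. Then $C/G\simeq\mathbb P^1_k$, and $C\to C/G$ has a single ramification point $\infty$, which is fixed by $G$. The group $G_2$ is non trivial, $C/G_2-\{\infty\}=Spec\,k[X]$, and $G/G_2$ acts on this line as the group of translations by a finite subgroup $V$ of $k$.
\item If moreover $H\subsetneq G_2$ is normal in $G$, then $C/H$ has positive genus and $(C/H,G/H)$ satisfies \eqref{big}.
\item Let $G$ be any $p$-subgroup of $Aut_k(C)$ such that $C/G\simeq\mathbb P^1_k$ and such that $C\to C/G$ has a single ramification point. For a subgroup $H$ of $G$, the curve $C/H$ has genus $0$ if and only if $H\supset G_2$.
\end{enumerate}
\end{proposition}

From now on, we write $q=p^v:=|V|$. For a big action, we regard $A:=\Hom(G_2,\Q_p/\Z_p)$ as a subgroup of $\cH$. It is stable under $V$ and isomorphic to $G_2^{ab}$, so that $d(G_2)=d(A)$.

\begin{proposition}
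For a big action, $A\cap\cH_0=\{0\}$, and $\deg\chi\leq\frac{p-1}{p}\,q$ for all $\chi$ in $A$.
\end{proposition}

\pf The first assertion comes from \eqref{genus} and Proposition 3.1.3. Put $m:=\frac{p-1}{p}q$. Proposition 3.1.2, applied to $H=[G_2,G_2]$, gives $2g_A<m|A|$. Let $M$ be the largest degree in $A$. The characters of smaller degree form a proper subgroup, so $2g_A\geq(1-\frac1p)M|A|$ and $M<q$.

Suppose that $M=m+\epsilon$ with $0<\epsilon<q/p$, and let $A':=\{\chi\in A:\deg\chi<m\}$. For $N<q$, the right-hand side of \eqref{rule} has degree less than $q/p\leq m$. So reduction modulo $p$ embeds $A/A'$ in the quotient of $k[X]$ by the polynomials of degree less than $m$, compatibly with translations. Take $\chi\in A$ of degree $M$, and let $p^r$ be the largest power of $p$ dividing $M$. Then $p^r\leq\epsilon$. The coefficient of $X^{M-p^r}$ in $\Delta_y\chi$ is a polynomial of degree $p^r$ in $y$, so it takes at least $q/\epsilon$ values on $V$. Therefore the characters $i\chi+\Delta_y\chi$, with $0\leq i<p$ and $y\in V$, fall into at least $pq/\epsilon$ classes modulo $A'$. We obtain
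$$\frac{2g_A}{|A|}\geq m\Big(1-\frac{\epsilon}{pq}\Big)+\Big(1-\frac1p\Big)\epsilon\geq m+\Big(1-\frac2p\Big)\epsilon\geq m,$$
a contradiction. $\square$

\medskip
The converse below is a variant of \cite{MR} (Prop. 6.5.4), in which no place is required to split.

\begin{proposition}
Let $V$ be a subgroup of $k$ of order $q$. Let $A$ be a finite $V$-stable subgroup of $\cH$, all of whose elements have degree at most $\frac{p-1}{p}q$, and assume $pA\not\subset\cH_0$. Then there is a big action $(C,G)$ with $g=g_A$, $|G|=q|A|$ and
$$G_2\simeq\bar A:=A/(A\cap\cH_0).$$
\end{proposition}

\pf Let $C\to\mathbb P^1_k$ be the cover defined by $A$. As $A$ is stable under $V$, the extension $k(C)/k(X)^V$ is Galois. Its group $G$ has order $q|A|$, and it is totally ramified at $\infty$ and unramified elsewhere. Some element of $A$ has degree at least $2p-1$. So \eqref{genus} gives $3\leq2g<\frac{p-1}{p}q|A|$, and $(C,G)$ is a big action. By Proposition 3.1.3, $G_2$ is the smallest subgroup of $G$ with a rational quotient. It is thus contained in $Gal(k(C)/k(X))$, and by \eqref{genus} it is the orthogonal of $A\cap\cH_0$. $\square$

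\section{A lower bound for the number of generators of $G_2$.}

\begin{theorem}
Let $(C,G)$ be a big action such that $G_2^{ab}$ has exponent $p^n$, with $n\geq2$. Then
$$d(G_2)\geq2\,(p-1)\,p^{n-2}.$$
\end{theorem}

The proof requires two preliminary results. Call two positive integers \emph{equivalent} if their ratio is a power of $p$, and let $\gamma(N)$ be the number of equivalence classes among the nonzero integers $u\preceq N$.

\begin{proposition}
Let $V$ be a subgroup of $k$ of order $q$. Let $\chi\in\cH$ have weight $w$ and degree less than $q$, and put $N:=\deg\gr_w\chi$. Then $d(\Z[V]\chi)\geq\gamma(N)$.
\end{proposition}

\pf Let $J\subset\Z[V]$ be the annihilator of $\chi$. Then $d:=d(\Z[V]\chi)$ is the dimension of $\F_p[V]/J\F_p[V]$. Identify the characters $\psi=\sum_{j<q}[b_j]X^j$ with the points $b=(b_j)$ of $k^q$, and put
$$B:=\{\psi\in\cH:\ \deg\psi<q,\ J\psi=0\}\subset k^q.$$
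This is a subgroup of $\cH$ which contains $\chi$ and is stable under translation by every element of $k$.

\begin{enumerate}
\item \emph{The equations of $B$ are linear up to terms of lower degree.}\\
Let $R:=k[b_0^{1/p^\infty},\dots,b_{q-1}^{1/p^\infty}]$. Say that $\sum p^i[c_i]\in W(R)$ has size at most $\delta$ if every $c_i$ has total degree at most $\delta$. These elements form a $W$-module, because the Witt addition polynomials are isobaric. Moreover, $\sigma^{-1}$ divides sizes by $p$.

Let $\theta\in\Z[V]$. Before reduction, the coefficients of $\theta\psi$ are $W$-linear in the $[b_j]$, so they have size at most $1$. Each step of the reduction replaces a coefficient $[c]+pc'$ of size at most $1$ by $[c]$, and possibly adds $\sigma^{-1}(c')$, of size at most $1/p$, to a lower coefficient. Hence the $j$-th coordinate of $\theta\psi$ is
$$L_{\theta,j}(b)+(\text{an element of $R$ of total degree at most }1/p),$$
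where the linear form $L_{\theta,j}(b)$ is the coefficient of $X^j$ in $\theta\cdot\sum b_lX^l\in k[X]$.

\item \emph{The Zariski closure of $B$ has dimension at most $d$.}\\
Restriction to $V$ identifies the polynomials of degree less than $q$ with the functions $V\to k$, that is, with the dual of $k[V]$. Those killed by $J$ therefore form a space of dimension $d$. So there are linear coordinates $x_1,\dots,x_q$ on $k^q$ such that $x_{d+1},\dots,x_q$ are among the $L_{\theta,j}$ with $\theta\in J$. By the first step, for $e$ large and $i>d$, the function $x_i^{p^e}$ agrees on $B$ with a polynomial of total degree less than $p^e$. Thus every polynomial of total degree at most $D$ agrees on $B$ with one in which, in addition, $x_{d+1},\dots,x_q$ have exponents less than $p^e$. These form a space of dimension $O(D^d)$, whence the claim.

\item \emph{A coordinate projection maps $B$ onto $k^{\gamma(N)}$.}\\
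Choose a set $U$ of $\gamma(N)$ inequivalent nonzero integers $u\preceq N$, and let $U_i:=\{u\in U:S(u)=i\}$. The map
$$B\cap\cH_{w-i}\to k^{U_i},\qquad\psi\mapsto(b_{N-u})_{u\in U_i}$$
is additive. Its source contains $\Delta_{y_1}\cdots\Delta_{y_i}\chi$ for all $y_1,\dots,y_i$ in $k$. So its image contains the group $\Gamma$ generated by the values of $(P_{N-u})_{u\in U_i}:k^i\to k^{U_i}$. Composed with a power of Frobenius, this last map is a morphism of varieties sending $0$ to $0$. Hence $\Gamma$ is a closed subgroup (\cite{Hu}, 7.5).

If $\Gamma\neq k^{U_i}$, the quotient is a non trivial connected commutative unipotent group, so it has a nonzero homomorphism to $\mathbb G_a$. Then a nonzero additive polynomial vanishes on $\Gamma$, which gives a linear relation between the $P_{N-u}^{\,p^r}$, with $u\in U_i$ and $r\geq0$. But by Lemma 2.3.3, their total degrees are the numbers $p^ru$, which are pairwise distinct. So $\Gamma=k^{U_i}$.

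Adding an element of $\cH_{w-i}$ to a character does not change the coordinates $b_j$ with $S(j)>w-i$, and acts by addition on those with $S(j)=w-i$. Taking $i=1,2,\dots,w$ in turn, we can therefore prescribe all the coordinates $b_{N-u}$, $u\in U$, of an element of $B$.
\end{enumerate}
The last two steps give $\gamma(N)\leq d$. $\square$

\begin{lemma}
If $S(N)\geq a(p-1)+b$, with $a\geq1$ and $1\leq b\leq p-1$, then $\gamma(N)\geq(b+1)(p-1)\,p^{a-1}$.
\end{lemma}

\pf If integers $c_l\in[0,p-1]$ have sum at least $a(p-1)+b$, then
\begin{equation}\label{prod}
\prod(c_l+1)\geq(b+1)\,p^a .
\end{equation}
Indeed, when two of them lie in $[1,p-2]$, moving a unit from the smaller to the larger decreases the product.

We may assume $N_0\neq0$. Let $i$ be the least index such that $N_0+\dots+N_i\geq p$. Put $s:=N_0+\dots+N_{i-1}\leq p-1$ and $\Pi:=\prod_{l>i}(N_l+1)$. Consider the integers $u\preceq N$ such that either $u_0\neq0$, or $u_0=\dots=u_{i-1}=0$ and $u_i>N_0$. They are pairwise inequivalent, as one sees from the position and the value of the lowest nonzero digit. Since $N_0\prod_{0<l<i}(N_l+1)\geq s$, their number is at least
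$$\big(s(N_i+1)+\max(N_i-s,0)\big)\,\Pi=x(y+1)\,\Pi,$$
where $x:=\max(s,N_i)$ and $y:=\min(s,N_i)$. As $y\leq x\leq p-1$,
$$x(y+1)-(p-1)(x+y-p+2)=(p-1-x)(p-2-y)\geq0 .$$
Finally, \eqref{prod} applied to $p-1$, $x+y-p+1$ and the $N_l$ with $l>i$ gives $p\,(x+y-p+2)\,\Pi\geq(b+1)p^a$. $\square$

\medskip
\noindent\textbf{Proof of Theorem 4.1:} Let $\chi\in A$ have order $p^n$ and weight $w$. By Proposition 3.2, $\deg\chi<q$ and $p^{n-1}\chi\notin\cH_0$. So \eqref{pw} gives $w\geq(n-1)(p-1)+1$. As $N:=\deg\gr_w\chi$ satisfies $S(N)=w$, Proposition 4.2 and Lemma 4.3 yield
$$d(G_2)=d(A)\geq d(\Z[V]\chi)\geq\gamma(N)\geq2(p-1)p^{n-2}.\qquad\square$$

\begin{corollary}
Under the same hypothesis, $|G_2^{ab}|\geq p^{\,2p^{n-1}-1}$.
\end{corollary}

\pf The same argument applied to $p^i\chi$ gives $d(p^iA)\geq2(p-1)p^{n-i-2}$ for $0\leq i\leq n-2$. Besides, $d(p^{n-1}A)\geq1$ and $\log_p|A|=\sum_i d(p^iA)$. $\square$

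\section{The exact bound for the exponent $p^2$.}

\begin{theorem}
Let $(C,G)$ be a big action such that $G_2^{ab}$ is not elementary abelian. Then $d(G_2)\geq3p-4$ if $p>2$, and $d(G_2)\geq4$ if $p=2$.
\end{theorem}

\pf Choose $\chi\in A$ of order $p^2$, replace $A$ by its subgroup $\Z[V]\chi$, and put $d:=d(A)$.

\begin{enumerate}
\item \emph{We can assume that $\chi$ has weight $p$.}\\
The weight is at least $p$. If it is larger, Proposition 4.2 and Lemma 4.3 give $d\geq3(p-1)$ for $p>2$, and $d\geq4$ for $p=2$. So let it be $p$. Then $p\chi$ lies in $\cH_1$, and it is fixed by $V$ since $A\cap\cH_0=\{0\}$. Thus $|pA|=p$ and $|A|=p^{d+1}$. Let $t_i$ be the $\F_p$-dimension of $A_i:=\gr_{p-i}(A\cap\cH_{p-i})$. As $t_0=1$ and $t_p=0$,
$$d=t_1+\dots+t_{p-1}.$$
Put $\omega:=\gr_p\chi$, $N:=\deg\omega$, $h:=h(N)$ and $Q:=\partial\omega/\partial X_h$. Since $S(N)=p$, Proposition 3.2 gives $N<(p-1)p^{v-1}$. Moreover, $Q$ is a form of degree $p-1$ in $X_0,\dots,X_{v-1}$, with $\deg Q=N-p^h$.

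\item \emph{We bound the $t_i$ by means of the derivatives of $Q$.}\\
The functions $X_0,\dots,X_{v-1}$ form a basis of $\Hom(V,k)=k\otimes V^*$, where $V^*:=\Hom(V,\F_p)$. So $k[X_0,\dots,X_{v-1}]=k\otimes Sym\,V^*$, and a form of degree less than $p$ is determined by its values on $V$. Let $\phi$ be the automorphism of this ring induced by the Frobenius of $k$ and the identity of $V^*$. It raises the values on $V$ to the $p$-th power. It commutes with the $\partial_y$, $y\in V$, which span the same $k$-space as the $\partial/\partial X_a$, $a<v$.

For $0\leq i\leq p-1$, let $T_i$ be the smallest $\phi$-stable $k$-space containing the partial derivatives of $Q$ of order $p-1-i$, and put $\tau_i:=\dim T_i$. Let $\kappa_i$ be the dimension of $A_i':=\{f\in A_i:\deg f<p^h\}$.

Fix $i$ with $1\leq i\leq p-1$. The functions $y\mapsto\lambda(\gr_{p-i}\Delta_y^i\chi)$ on $V$, for $\lambda\in\Hom(A_i,k)$, form a $k$-space $E_i$ of dimension at most $t_i$. If $S(j)=p-i$ and $pj>N$, Lemma 2.3.2 shows that $P_j(y,\dots,y)\in E_i$ is a nonzero constant multiple of the value at $y$ of $\prod_a(\partial/\partial X_a)^{j_a}\omega$. The $j$ in $[p^h,p^{h+1})$ give all the derivatives of $Q$ of order $p-1-i$. The corresponding maps $\lambda$ vanish on $A'_i$, as do their $p^r$-th powers. Hence $T_i\subset E_i$ and
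\begin{equation}\label{tk}
t_i\geq\tau_i+\kappa_i .
\end{equation}
Note that $\kappa_{p-1}\geq1$, because $\gr_1(p\chi)$ is nonzero and has degree less than $N/p$.

If $p=2$, then $N=2^a+2^h$ with $a<h\leq v-2$. So $Q,Q^2,Q^4$ have distinct degrees less than $q$. This gives $\tau_1\geq3$ and $d\geq4$. From now on, $p$ is odd. Then $\deg Q<(p-2)p^{v-1}$.

\item \emph{We show that $\tau_i\geq\min(\tau_1,3)$ for $1\leq i\leq p-2$.}\\
Let $D\subset T_{p-2}$ be the span of the first derivatives of $Q$. If $\dim D=1$, then $Q=\ell^{p-1}$ for a linear form $\ell$. The $\phi^r(\ell)$ span $T_1$, so their $(p-2)$-th powers span a space of dimension at least $\tau_1$. If $\dim D\geq2$ and $\tau_{p-2}<3$, then $D=T_{p-2}$ is a $\phi$-stable plane. In this case, the span of the derivatives of $Q$ of order $p-2$, which has the same dimension as $D$, is $\phi$-stable too, and $\tau_1=2$. This proves the claim for $i=p-2$.

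The space $\bigoplus T_i$ is stable under derivation and lies in degrees less than $p$. By duality, $(\tau_i)$ is the Hilbert function of a graded quotient of a polynomial ring. By Macaulay's theorem (\cite{BH}, Thm. 4.2.10), $\tau_i\leq i$ implies $\tau_{i+1}\leq\tau_i$. So a failure of the claim for some $i\geq2$ would persist up to $i=p-2$.

\item \emph{We can assume that $\tau_1=2$.}\\
If $\tau_1\geq3$, then \eqref{tk} gives $d\geq3(p-2)+2=3p-4$. In any case, $T_1$ is $\phi$-stable, hence defined over $\F_p$. So it consists of the linear forms vanishing on a subgroup $V_0\subset V$ of codimension $\tau_1$. Putting $Z:=\prod_{y\in V_0}(X-y)$, a basis of $T_1$ is given by the $Z_a:=Z^{p^a}$ with $a<\tau_1$, and $Q$ is a form in these. If $\tau_1=1$, then $\deg Q=(p-1)p^{v-1}$, which is too large. So we assume $\tau_1=2$, and write
$$Q=\sum_{i=0}^{e}c_i\,Z_0^{p-1-i}Z_1^{i},\qquad c_e\neq0 .$$
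Then $N-p^h=\deg Q=(p-1-e+ep)\,p^{v-2}$. This forces $e\leq p-3$ and $h=v-1$.

\item \emph{We can assume that $c_0\neq0$.}\\
Let $z:=Z'\in k^*$ and
$$\psi:=\sum_{i=0}^e\Big[\frac{c_i}{(i+1)z}\Big]X^{p-1-i+(i+1)p}\in\cH_p .$$
The character $Z^*\psi$ lies in $\cH_p$ and is fixed by $V_0$. It is represented by a polynomial of degree less than $q$ whose reduction modulo $p$ is $\sum\frac{c_i}{i+1}Z_0^{p-1-i}Z_1^{i+1}$. Passing to the reduced form only changes this reduction in degrees less than $p^{v-1}$. Since neither $Z_0$ nor $Z_1-X_{v-1}$ involves $X_{v-1}$, we get $\partial(\gr_pZ^*\psi)/\partial X_{v-1}=Q$. So $\omega':=\gr_p(\chi-Z^*\psi)$ has degree less than $p^{v-1}$.

Suppose that $\omega'\neq0$. We use the following consequence of Lemma 2.3: if $\xi$ has weight $w\geq2$ and $p^a$ is the largest power of $p$ dividing $M:=\deg\gr_w\xi$, then $\gr_{w-1}\Delta_y\xi$ has degree at most $M$, and it vanishes for at most $p^a$ values of $y$. Indeed, $p(M-p^a)>M$, so its coefficient of $X^{M-p^a}$ is a polynomial of degree $p^a$ in $y$.

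For $\xi=\chi-Z^*\psi$, the integer $M<p^{v-1}$ has at least two nonzero digits, so $p^a<|V_0|$. Hence, for some $y\in V_0$, the character $\Delta_y\chi=\Delta_y\xi$ gives a nonzero element of $A_1'$. Applying further operators $\Delta_y$ with suitable $y\in V$, we find $\kappa_i\geq1$ for $1\leq i\leq p-1$. Then \eqref{tk} and step 3 give $d\geq2(p-2)+1+(p-1)=3p-4$.

We may thus assume $\omega'=0$. Then $p\chi\equiv Z^*(p\psi)$ modulo $\cH_0$, so $p\psi=[(c_0/z)^{1/p}]X$ is nonzero.

\item \emph{Conclusion.}\\
The form $Q$ is divisible by $Z_0^2$ and not by $Z_1$, whereas $\phi(Q)$ is divisible by $\phi(Z_0)^2=Z_1^2$. So $\tau_{p-1}\geq2$ and $t_{p-1}\geq3$. As $t_1\geq2$, it remains to show that $t_i\geq3$ for $2\leq i\leq p-2$.

If $e\geq1$, then $Q$ is not a power of a linear form. So the first derivatives of $\phi(Q)$ span a plane of multiples of $Z_1$, which does not contain $\partial Q/\partial Z_0$. Thus $\tau_{p-2}\geq3$, and Macaulay's theorem gives $\tau_i\geq3$ for $2\leq i\leq p-2$.

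If $e=0$, then $N=(2p-1)p^{v-2}$. The integer $j:=(p-i)p^{v-2}$ satisfies $j\preceq N$ and $pj>N$. By step 2, $E_i$ contains a polynomial function of degree $N-j=(p+i-1)p^{v-2}$. It also contains $Z^i$ and $Z^{pi}$. These three degrees are distinct and less than $q$, so $t_i\geq3$. $\square$
\end{enumerate}

\section{Examples of big actions with $G_2$ abelian of small rank.}

We first show that Theorem 4.1 has the right order of magnitude, uniformly in $p$ and $n$. For $p\geq5$, we use hyperplanes of a pencil, the configuration which is extremal in Serre's bound for the number of points of a hypersurface over a finite field \cite{Se}.

\begin{proposition}
For every $n\geq2$, there is a big action such that $G_2$ is abelian of exponent $p^n$ and $d(G_2)$ is at most $4(p-1)p^{n-2}$ if $p\geq5$, at most $3^n$ if $p=3$, and at most $2^{n+1}$ if $p=2$.
\end{proposition}

\pf We apply Proposition 3.3 to $A:=\Z[V]\chi$, for the following $V$ and $\chi$.

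For $p=2$, take $|V|=2^{n+1}$ and $\chi:=X^{2^n-1}$. Then $2^{n-1}\chi=X$ and $2^n\chi\in\cH_0$, so $\bar A$ has exponent $2^n$. Moreover, $d(A)\leq|V|$.

For $p>2$, take $|V|=p^n$. Choose $y_1,\dots,y_{p-3}$ spanning distinct lines of a plane $V_1\subset V$, and put
$$\theta:=\Delta_{y_1}\cdots\Delta_{y_{p-3}}\in\Z[V],\qquad\chi:=\theta\,X^{(p-1)p^{n-1}-1}.$$
Then $p^{n-1}\chi=\theta X^{p-2}\equiv(p-2)!\,[y_1\cdots y_{p-3}]\,X$ modulo $\cH_0$, so $\bar A$ has exponent $p^n$. The group $A$ is a quotient of the free abelian group $\theta\,\Z[V]$, whose rank is the number of complex characters of $V$ which are non trivial on every $y_i$. For $p=3$, this number is $3^n$. For $p\geq5$, the kernel of such a character meets $V_1$ in one of the four remaining lines, which leaves $4(p-1)p^{n-2}$ characters. $\square$

\medskip
We now show that Theorem 5.1 is sharp.

\begin{theorem}
The group $\Z/p^2\Z\times(\Z/p\Z)^t$ is the second ramification group of a big action if and only if $t\geq3p-5$ for $p>2$, and $t\geq3$ for $p=2$.
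\end{theorem}

\pf The condition is necessary by Theorem 5.1. For the converse, we choose $V$ and $\chi\in\cH_p$ with $\deg\chi\leq\frac{p-1}{p}q$ and $p\chi\notin\cH_0$, and we apply Proposition 3.3 to $A:=\Z[V]\chi$. Then $p\bar A$ has order $p$, so $\bar A\simeq\Z/p^2\Z\times(\Z/p\Z)^t$ with $t+1=\dim\bar A/p\bar A$. By Lemma 2.3.1, the cyclic $\F_p[V]$-module $\bar A/p\bar A$ is killed by $\mathfrak m^p$, where $\mathfrak m$ is the augmentation ideal.

One can always increase $t$ by one, by adding to $A$ the translates of a character $[a]X^p$ not in $A+\cH_0$. Indeed, this character has order $p$ and is fixed by $V$ modulo $\cH_0$. So it suffices to find $\chi$ such that $\dim\bar A/p\bar A$ is at most $3p-4$ for $p>2$, and at most $4$ for $p=2$.

\begin{enumerate}
\item \emph{The case $p=2$.} Take $V=\F_8$ and $\chi=X^3$. Then $\dim\F_2[V]/\mathfrak m^2=4$.

\item \emph{The case $p=3$.} Take $V=\F_9=\F_3(\iota)$, with $\iota^2=-1$, and $\chi=X^5$. We have $3\chi=X$ and $\Delta_y^2\chi\equiv2[y^2]X^3+[y^4]X$ modulo $\cH_0$. So $(\Delta_1^2+\Delta_\iota^2+3)\chi\in\cH_0$, and $\bar A/3\bar A$ is a quotient of $\F_3[V]/(\mathfrak m^3,\Delta_1^2+\Delta_\iota^2)$, which has dimension $5$.

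\item \emph{The case $p\geq5$: choice of $V$ and of the leading form.}\\
Let $\zeta\neq1$ satisfy $\zeta^{p-2}=1$. Then $\zeta^p=\zeta^2$, so $\zeta\notin\F_p$. Put
$$V:=\F_p+\F_p\zeta,\qquad(y_1,y_2,y_3):=(1-\zeta,\ \zeta,\ -1).$$
The numbers $\eta_i:=y_i^{p-1}$ are $1+\zeta$, $\zeta$ and $1$, and $\ell_i:=X_1-\eta_iX_0$ is killed by $\partial_{y_i}$. For $s_m:=\sum_iy_i\eta_i^m$, one computes
$$s_0=s_1=0,\qquad s_2=-s_p=\zeta-\zeta^2\neq0,\qquad s_{p-1}=-\frac{2\zeta(1-\zeta)}{1+\zeta}\neq0 .$$
Let $c:=(y_1y_2y_3s_2)^{-1}$ and
$$\omega:=-c\sum_{m=2}^{p-1}\frac{s_m}{m}\,X_0^mX_1^{p-m},\qquad\deg\omega=p(p-2)+2\leq p(p-1).$$
Since $\ell_i^{p-1}=\sum_{m=0}^{p-1}\eta_i^mX_0^mX_1^{p-1-m}$, we have
\begin{equation}\label{der}
\frac{\partial\omega}{\partial X_1}=c\sum_iy_i\ell_i^{p-1},\qquad
\frac{\partial\omega}{\partial X_0}=c\,s_pX_0^{p-1}-c\sum_iy_i\eta_i\ell_i^{p-1}.
\end{equation}
So $\partial_{y_3}\omega-cy_3s_pX_0^{p-1}$ is a combination of $\ell_1^{p-1}$ and $\ell_2^{p-1}$. It follows that $\partial_{y_1}\partial_{y_2}\partial_{y_3}\omega=-2X_0^{p-3}$.

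\item \emph{We find $\chi$ with $\gr_p\chi=\omega$ and $\Theta\chi\in\cH_0$, where $\Theta:=\Delta_{y_1}\Delta_{y_2}\Delta_{y_3}$.}\\
Let $\xi\in\cH_w$ have degree less than $p^2$, with $1\leq w\leq p$. Put $f:=\gr_w\xi$, and let $f_w$ be its coefficient of $X_1^w$, which is zero if $w=p$. In the proof of Lemma 2.3, the only contribution to $\gr_{w-1}\Delta_y\xi$ with $r\geq1$ is $pw[f_wy]X^{pw-1}$. Hence
\begin{equation}\label{carry}
\gr_{w-1}\Delta_y\xi=\partial_yf+(w\,y\,f_w)^{1/p}X_0^{w-1}.
\end{equation}
Let $\chi_1$ be the reduced form with the same coefficients as $\omega$. As $X_0^2$ divides $\omega$, the second term of \eqref{carry} only appears in the third difference. The coefficient of $X_1^{p-2}$ in $\partial_{y_2}\partial_{y_3}\omega$ is $-cs_2y_2y_3=-1/y_1$. So
$$\gr_{p-3}\Theta\chi_1=-2X_0^{p-3}+(2-p)^{1/p}X_0^{p-3}=0,$$
that is, $\Theta\chi_1\in\cH_{p-4}$.

For $w\leq p-1$ and $y\neq0$, the map \eqref{carry} from forms of degree $w$ in $X_0,X_1$ to forms of degree $w-1$ is onto. Indeed, on the multiples of $X_0$ it equals $\partial_y$, which is injective on them, hence bijective. So we can add to $\chi_1$ successive terms of weights $w=p-1,\dots,4$, each of which moves the image under $\Theta$ from $\cH_{w-3}$ into $\cH_{w-4}$. These terms have degree at most $p(p-1)$. The resulting character $\chi$ satisfies $\Theta\chi\in\cH_0$ and $\deg\chi\leq p(p-1)$, and $\gr_1(p\chi)=(cs_{p-1})^{1/p}X\neq0$.

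\item \emph{A second relation.}\\
Let $\nu\in\Z[V]$ be the sum of the $p$ translations by the multiples of $y_1$, so that $\nu\equiv\Delta_{y_1}^{p-1}$ modulo $p$. Then $\nu\chi\in\cH_1$. Write $\gr_1\nu\chi=\alpha X_1+\beta X_0$. As the elements of $pA$ have degree less than $p$, Lemma 2.3.2 and \eqref{der} give
$$\alpha=(p-1)!\;c\,y_1^{p-1}\sum_iy_i(\eta_1-\eta_i)^{p-1}=-c\,y_1^{p-1}(\zeta-\zeta^{p-1})=0 .$$
Then $\Delta_{y_1}\nu\chi=0$ gives $\beta y_1=0$. So $\nu\chi\in\cH_0$.

Put $x_i:=\Delta_{y_i}$ for $i=1,2$. Since $y_1+y_2+y_3=0$, the initial form of $\Theta$ is $-x_1x_2(x_1+x_2)$. So the graded module associated with $\bar A/p\bar A$ is a quotient of
$$\F_p[x_1,x_2]/\big((x_1,x_2)^p,\ x_1x_2(x_1+x_2),\ x_1^{p-1}\big),$$
whose dimension is $1+2+3(p-2)-1=3p-4$. $\square$
\end{enumerate}

\section{The rank of $G_2$ and the quotient $|G|/g$.}

By base change (\cite{MR}, Prop. 3.1), each group of Theorem 6.2 occurs in arbitrarily large genus. So no lower bound on $t$ can tend to infinity with $g$ alone. But base change preserves
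$$\rho:=\frac{p-1}{2p}\,\frac{|G|}{g}>1,$$
and $t$ does grow with $\rho$. In the family of \cite{MR} (Prop. 6.7), one has $t\sim(2p-2)\log_p\rho$. The optimal coefficient is $2p-3$.

\begin{theorem}
If $(C,G)$ is a big action with $G_2\simeq\Z/p^2\Z\times(\Z/p\Z)^t$, then
$$t\geq(2p-3)\log_p\rho-1 .$$
There are such big actions with $\rho$ arbitrarily large and $t<(2p-3)(\log_p\rho+3)$.
\end{theorem}

\pf Let $\chi\in A$ have order $p^2$ and weight $w\geq p$. Put $N:=\deg\gr_w\chi$ and $h:=h(N)$. By \eqref{genus}, $2g\geq(1-\frac1p)N|A|$, so $\log_p\rho\leq v-h$.

\begin{enumerate}
\item \emph{We bound $|A|$ from below.}\\
Let $u\preceq N$ with $0<u<N$, and put $i:=S(u)$. By Lemma 2.3, if $h-h(N-u)\leq r\leq v-1-h(u)$, then $P_{N-u}^{\,p^r}$ is a polynomial of total degree $p^ru<q$. Polynomials of distinct total degrees less than $q$ are linearly independent as functions on $V^i$. These functions come from elements of $\Hom(\gr_{w-i}(A\cap\cH_{w-i}),k)$. Therefore, for any set $U$ of inequivalent such integers $u$,
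$$t+2=\log_p|A|\geq1+\sum_{u\in U}\big(v-h+h(N-u)-h(u)\big).$$

\item \emph{We choose $U$.}\\
Write $N=\beta p^h+R$ with $\beta=N_h$. Then $S(R)\geq p-\beta\geq1$. Put $\delta:=h-h(R)$. Write $R$ as a sum of $S(R)$ powers of $p$, and let $e_l$ be the sum of the $l$ smallest of them. We take for $U$ the integers $u=xp^h+e_l$ given by the following pairs $(x,l)$.

If $\beta\leq p-2$, we take all pairs with $0\leq x\leq\beta$ and $1\leq l\leq p-\beta$, except $(\beta,p-\beta)$. This gives $(\beta+1)(p-\beta)-1\geq2p-3$ integers of the same $p$-adic valuation.

If $\beta=p-1$, we take $(x,1)$ for $0\leq x\leq p-2$, and $(x,0)$ for $2\leq x\leq p-1$. This gives $2p-3$ integers. The former have the same valuation and lowest nonzero digit $1$, and the latter have lowest nonzero digit $x\geq2$.

In both cases, the elements of $U$ are inequivalent. The difference $h(N-u)-h(u)$ is at least $\delta$ for $x=0$, is zero for $0<x<\beta$, and equals $-\delta$ for $x=\beta$. Since $x=0$ occurs at least as often as $x=\beta$, we get $t+1\geq(2p-3)(v-h)$.

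\item \emph{The examples.}\\
Apply Proposition 3.3 to $V=\F_{p^e}$, with $e\geq3$, and $A=\Z[V]\chi$, with $\chi=X^{2p-1}$. As in Theorem 6.2, $\bar A\simeq\Z/p^2\Z\times(\Z/p\Z)^t$. This group is generated by $\chi$, by the $\Delta_y\chi$ for $y$ in a basis of $V$, and by the image of $A\cap\cH_{p-2}$. The reduced forms of the elements of $A$ have coefficients in $\F_{p^e}$, and only $2(p-2)$ integers $j<2p$ satisfy $1\leq S(j)\leq p-2$. So this image has order at most $p^{2(p-2)e}$, and $t\leq(2p-3)e$. Finally, $2g<(2p-1)|A|$ gives $\rho>p^{e-3}$. $\square$
\end{enumerate}

\begin{thebibliography}{Ro2}

\bibitem[BH]{BH} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, 1993.

\bibitem[CM]{CM} P. Chr\'etien, M. Matignon, \emph{Big actions with non abelian derived subgroup}, arXiv:1206.4467.

\bibitem[Fo]{Fo} J.-M. Fontaine, \emph{Groupes $p$-divisibles sur les corps locaux}, Ast\'erisque 47--48, 1977.

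\bibitem[Ga]{Ga} M. Garuti, \emph{Linear systems attached to cyclic inertia}, Proc. Sympos. Pure Math. 70 (2002), 377--386.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem[LM]{LM} C. Lehr, M. Matignon, \emph{Automorphism groups for $p$-cyclic covers of the affine line}, Compositio Math. 141 (2005), 1213--1237.

\bibitem[MR]{MR} M. Matignon, M. Rocher, \emph{On smooth curves endowed with a large automorphism $p$-group in characteristic $p>0$}, arXiv:0801.1942. Revised version in Algebra Number Theory 2 (2008), 887--926.

\bibitem[Ro1]{Ro1} M. Rocher, \emph{Large $p$-group actions with a $p$-elementary abelian derived group}, J. Algebra 321 (2009); arXiv:0801.3834.

\bibitem[Ro2]{Ro2} M. Rocher, \emph{Large $p$-groups actions with $|G|/g^2\geq4/(p^2-1)^2$}, arXiv:0804.3494.

\bibitem[Se]{Se} J.-P. Serre, \emph{Lettre \`a M. Tsfasman}, Ast\'erisque 198--200 (1991), 351--353.

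\bibitem[TZ]{TZ} T. Tao, T. Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. 16 (2012), 121--188.

\end{thebibliography}

\end{document}
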